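\documentclass{article}
\usepackage{natbib}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\V{\mathbb V}
\def\Pr{\mathbb P}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\P{\mathcal P}
\def\U{\mathcal U}
\def\Oc{\mathcal O}
\def\X{\mathbf X}
\def\x{\mathbf x}
\def\rr{\mathbf r}
\def\cc{\mathbf c}
\newcommand\ind[1]{\mathbf 1_{#1}}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Regression on Data-Dependent Coverings:\\ A Necessary and Sufficient Condition for Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

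\begin{document}
\maketitle

\begin{abstract}
A covering estimator averages the responses over the cells generated by a collection of overlapping rules. Margot, Baudry, Guilloux and Wintenberger proved its consistency when each rule has an empirical variance close to the noise level, under further conditions on the response, on the size and redundancy of the rules, on the partitions and on the estimator of the noise level. We show that a single observable quantity decides consistency. If $o(n/\log n)$ hyperrectangles pass the variance test and cover most of the sample, then, degenerate cases aside, the estimator is consistent if and only if the number of occupied cells is $o(n)$. The rules may be arbitrarily small and may overlap arbitrarily, and the response may be unbounded.

The design is assumed to have a density in $L(\log L)^{d-2}$ with respect to a product measure, and we show that this class is optimal. If the mean redundancy is bounded, the criterion holds for every design and every VC class of rules. We also obtain strong consistency and a finite-sample risk bound.
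\end{abstract}

\noindent\textbf{\textit{Keywords:}} Consistency, Nonparametric regression, Rule-based algorithm, Data-dependent covering, Strong maximal function.

\section{Introduction}

Let $(\X,Y)$ be a random pair in $\R^d\times\R$ with law $\Q$ and $\E[Y^2]<\infty$. Write
\[
Y=g^*(\X)+Z,\qquad g^*(\x)=\E[Y\mid \X=\x].
\]
Our assumption on the noise is
\begin{equation}\tag{N}\label{N}
\lim_{b\to\infty}\ \operatorname*{ess\,sup}_{\x}\ \E\big[Z^2\ind{|Z|>b}\mid \X=\x\big]=0 .
\end{equation}
It holds when $Z$ is independent of $\X$. It also holds when $Y$ is bounded.

We observe $n$ independent copies $(\X_i,Y_i)$ of $(\X,Y)$, with empirical measure $\Q_n$. Integrals are written $\Q[\psi]$ and $\Q_n[\psi]$, and a set $\rr\subseteq\R^d$ is identified with the event $\{\X\in\rr\}$. Let $\bar Y_\rr$ and $\V_n(Y\mid\rr)$ be the empirical mean and variance of the responses observed in $\rr$. The noise level of $\rr$ is $\sigma^2(\rr):=\E[Z^2\mid\X\in\rr]$, so that
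\begin{equation}\label{eq:vardec}
\V(Y\mid\rr)=\V(g^*\mid\rr)+\sigma^2(\rr).
\end{equation}
The excess risk of a function $g$ is $\ell(g^*,g):=\Q[(g-g^*)^2]$. We say that $g_n\to g^*$ \emph{in measure} if $\Q[1\wedge|g_n-g^*|]\to0$. Truncation to $[-b,b]$ is denoted by $T_b$.

\subsection{Covering estimators}

A \emph{rule} is a Borel subset of $\R^d$. The usual rules are hyperrectangles, that is, products of $d$ intervals. A finite collection $\C$ of rules, with union $\cc$, generates a partition $\P(\C)$ of $\cc$: two points lie in the same \emph{cell} when they belong to the same rules. A cell is \emph{occupied} if it contains some $\X_i$.

For a data-dependent collection $\C_n$ with union $\cc_n$, let $K_n\ge1$ be the number of rules, $N_n$ the number of occupied cells and $\Oc_n$ the union of these cells. The covering estimator of \cite{Margot21} is
\[
g_n:=\sum_{A\in\P(\C_n)\text{ occupied}}\bar Y_A\,\ind A .
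\]
The number $N_n$ is easy to compute, by counting the distinct non-empty patterns of rules activated by the sample.

\subsection{Earlier work and contribution}\label{sec:earlier}

The classical consistency theorems for data-dependent partitions require the cells to shrink \citep[Theorem 13.1]{Gyorfi02}; see also \cite{Nobel96}. For forests in additive models, \cite{Scornet15} control instead the variation of $g^*$ within the cells. \cite{Margot21} replace shrinkage by a test on each rule. The rule must be \emph{significant} or \emph{insignificant}, which amounts to
\begin{equation}\label{eq:signif}
\V_n(Y\mid\rr)\le\sigma_n^2+\max\big\{\beta_n^2(\bar Y_\rr-\bar Y_{\R^d})^2,\ \varepsilon_n^2\big\},
\end{equation}
where $\beta_n,\varepsilon_n=o_\Pr(1)$ and $\sigma_n^2$ estimates $\sigma^2=\V(Z)$. Their Theorem 2.1 (we use the numbering of the arXiv version) gives $\ell(g^*,g_n)=o_\Pr(1)$ under \eqref{eq:signif}, $\Q_n(\cc_n^c)=o_\Pr(1)$ and the following assumptions, for some $\alpha<1/2$:
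\begin{enumerate}
\item $Z$ is independent of $\X$ and $Y$ is bounded;
\item the rules belong to a Donsker class and satisfy $\Q_n(\rr)>n^{-\alpha}$;
\item $\Q(\cc_n^c)$ and $|\sigma_n^2-\sigma^2|$ are $O_\Pr(n^{\alpha-1/2})$;
\item (redundancy) the ratio between the largest and the smallest positive number of significant rules containing a point is $o_\Pr(\beta_n^{-2}\wedge n^{1/2-\alpha})$, and likewise for the insignificant rules with $\varepsilon_n$;
\item all the partitions that the algorithm can produce are refined by a family with $o(n)$ cells and partitioning number $e^{o(n)}$.
\end{enumerate}
Assumptions 3 and 5 are hard to verify. In particular, the residual variance cannot be estimated at a guaranteed rate over all distributions \citep{Devroye03}. \cite{Margot21} leave open unbounded responses, strong consistency, rates, and the construction of a deterministic algorithm with a rule-based variance estimator. We know of no later strengthening of their theorem.

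Theorem~\ref{th:main} below dispenses with assumptions 1--5 for collections of $o(n/\log n)$ hyperrectangles, under \eqref{N} and a weak condition on the design. It shows that consistency is then equivalent to $N_n=o(n)$. Theorem~\ref{th:sharp} shows that the design condition is optimal, and Theorem~\ref{th:rate} gives a risk bound.

The redundancy condition is removed by means of the strong maximal theorem of \cite{JMZ35}, applied in dimension $d-1$. The matching counterexample adapts the construction of Bohr used by \cite{Saks35}. The differentiation of integrals was related to regression trees by \cite{Olshen07}, who studies pointwise convergence. Uniform bounds for empirical conditional probabilities, such as \eqref{eq:cond} below, are known \citep{Grunewalder18,Balsubramani19}, and \cite{Bettinger25} apply related bounds to local averaging.

The results are stated in Section~\ref{sec:results} and the main one is proved in Section~\ref{sec:proof}. Section~\ref{sec:illus} applies it to two algorithms. The other proofs are in the appendix.

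\section{Consistent prediction based on admissible coverings}\label{sec:results}

The rules belong to a class $\B$ of VC dimension at most $v$, where $v\ge1$. For hyperrectangles, $v=2d$. We assume the usual measurability of the estimators and of suprema over $\B$. The definition and the main theorem have two versions. In the weak one, limits and boundedness are understood in probability. In the strong one, they are understood almost surely.

\subsection{Admissible coverings}

\begin{definition}\label{def:adm}
A sequence of data-dependent collections $\C_n\subseteq\B$ is \emph{admissible} if it satisfies:
\begin{enumerate}
\item the size condition
\begin{equation}\tag{A1}\label{A1} K_n\log n/n\to0;\end{equation}
\item the coverage condition
\begin{equation}\tag{A2}\label{A2} \Q_n(\cc_n^c)\to0;\end{equation}
\item the variance condition
\begin{equation}\tag{A3}\label{A3}
\delta_n:=\max_{\rr\in\C_n}\frac{\big(\V_n(Y\mid\rr)-\sigma^2(\rr)\big)_+}{1+\bar Y_\rr^2}\to0,
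\end{equation}
where rules with $\Q_n(\rr)\Q(\rr)=0$ contribute $0$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:signif}
Suppose that $\V(Y\mid\X)=\sigma^2$. Then \eqref{eq:signif} gives
\[
\delta_n\le(\sigma_n^2-\sigma^2)_++\varepsilon_n^2+2\beta_n^2(1+\bar Y_{\R^d}^2).
\]
Hence \eqref{A3} holds whenever $\sigma_n^2\le\sigma^2+o(1)$, with no rate required. For heteroscedastic noise, $\sigma_n^2$ has to be replaced by an estimate of $\sigma^2(\rr)$.
\end{remark}

We shall assume \emph{one} of the next two conditions.
\begin{itemize}
\item[(D)] \emph{Design.} The rules are hyperrectangles. If $d\ge2$, the law of $\X$ has a density $f$ with respect to some product probability measure $\nu=\nu_1\otimes\dots\otimes\nu_d$. If $d\ge3$, moreover,
\[
\int f\,(\log^+f)^{d-2}\,d\nu<\infty .
\]
\item[(R)] \emph{Mean redundancy.} The sequence $\sum_{\rr\in\C_n}\Q_n(\rr)$ is bounded.
\end{itemize}
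Condition (D) puts no restriction on the overlap of the rules. It allows every law on the line, every absolutely continuous law in the plane, independent features, finitely supported laws, and bounded Lebesgue densities with a finite moment of some positive order. Condition (R) puts no restriction on the design. It bounds the average number of rules activated by an observation.

\subsection{Main result}

For $K\ge1$ and $1\le N\le n$, set
\[
\kappa_n(K,N):=\frac{vK\log(2n+1)+N\log(2en/N)}{n}.
\]
Let $\kappa_n:=\kappa_n(K_n,N_n\vee1)$ and $L_n:=\kappa_n^{-1/4}$. Both are computed from the data.

\begin{theorem}\label{th:main}
Assume \eqref{N}, let $(\C_n)$ be admissible, and assume {\rm(D)} or {\rm(R)}. The following holds in both the weak and the strong version.
\begin{enumerate}
\item[(i)] If $N_n/n\to0$, then $\Q(\Oc_n)\to1$, $g_n\to g^*$ in measure, and
\[
\ell(g^*,T_{L_n}g_n)\to0 .
\]
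If $Y$ is bounded, then also $\ell(g^*,g_n)\to0$.
\item[(ii)] Conversely, let $\V(Y\mid\X)>0$ a.s. If $\Q(\Oc_n)\to1$ and $g_n\to g^*$ in measure, then $N_n/n\to0$.
\end{enumerate}
In particular, if $\V(Y\mid\X)>0$ and $g^*(\X)\ne0$ a.s., then
\[
g_n\to g^*\text{ in measure}\quad\Longleftrightarrow\quad N_n/n\to0,
\]
and for bounded $Y$ both are equivalent to $\ell(g^*,g_n)\to0$.
\end{theorem}

The condition $g^*(\X)\neq0$ prevents the default prediction $0$ from being right by accident. The next example shows that $N_n=o(n)$ does not follow from the other assumptions.

\begin{example}
Let $\X$ be uniform on $[0,1)^d$ with $d\ge2$, and let $Y$ be uniform on $\{1,3\}$ and independent of $\X$. With $k=\lceil n^{1/d}\rceil$, let $\C_n$ consist of the $dk$ slabs $\{(i-1)/k\le x_j<i/k\}$. Then $\delta_n=0$, the sequence is admissible, and both {\rm(D)} and {\rm(R)} hold. But $N_n/n\to1-1/e$ in probability, so $g_n$ is inconsistent.
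\end{example}

\subsection{Sharpness of the conditions}

One would like Theorem~\ref{th:main} to hold for hyperrectangles with neither (D) nor (R). This is so for $d=1$, where (D) allows every law. It fails in every higher dimension.

\begin{theorem}\label{th:sharp}
Let $Z$ be uniform on $\{-1,1\}$ and independent of $\X$, and let $\rho_n\to\infty$ be arbitrary. Limits are in probability.
\begin{enumerate}
\item[(a)] For every $d\ge2$ there are a law of $\X$, a function $g^*$ with values in $\{1,2,3\}$ and an admissible sequence of collections of hyperrectangles such that $N_n/n\to0$ and $\sum_{\rr\in\C_n}\Q_n(\rr)\le\rho_n$ for large $n$, but $\ell(g^*,g_n)\ge1/4$.
\item[(b)] Let $d\ge3$ and let $\Phi\ge0$ be non-decreasing with $\Phi(u)=o(u(\log u)^{d-2})$ as $u\to\infty$. Then in {\rm(a)} one can take $\X$ with a Lebesgue density $f$ on $[0,1]^d$ such that $\int\Phi(f)<\infty$.
\item[(c)] There are a VC class in the plane, a law of $\X$ and collections with $K_n=O_\Pr(n/\log n)$ and $N_n=1$ such that, for $g^*=2$, conditions \eqref{A2}, \eqref{A3} and {\rm(R)} hold and $\ell(g^*,g_n)\not\to0$.
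\end{enumerate}
\end{theorem}

Thus no divergent bound can replace (R), and no integrability condition of smaller order can replace (D). For general VC classes, \eqref{A1} cannot be weakened either.

\subsection{A finite-sample bound}

For arbitrary designs, a growing redundancy can be offset by a stricter variance test. We call $(w_\rr)\in[0,1]^{\C_n}$ \emph{covering weights} if $\sum_\rr w_\rr\ind\rr\ge1$ on $\cc_n$.

\begin{theorem}\label{th:rate}
Let $|Y|\le L$. With probability at least $1-2/n^2$, simultaneously for all $\C_n\subseteq\B$ with $K_n\le n$ and all covering weights,
\begin{align*}
\ell(g^*,g_n)\le{}&3\sum_{\rr\in\C_n}w_\rr\Q_n(\rr)\big(\V_n(Y\mid\rr)-\sigma^2(\rr)\big)_+\\
&+CL^2\Big\{\sum_{\rr\in\C_n}w_\rr\sqrt{\frac{\Q_n(\rr)\,v\log(2n+1)}{n}}+\Q_n(\cc_n^c)+\kappa_n\log\Big(e+\frac1{\kappa_n}\Big)\Big\},
\end{align*}
where $C$ is an absolute constant and the convention of \eqref{A3} applies to the first sum.
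\end{theorem}

For instance, let $\Q_n(\rr)>n^{-\alpha}$ for all rules and put $\rho_n=\sum_\rr w_\rr\Q_n(\rr)$. The two sums are then $O\big(\rho_n(\delta_n+\sqrt{n^{\alpha-1}\log n})\big)$. For VC classes, the range $\alpha<1/2$ thus extends to $\alpha<1$, and the limit $n^{1/2-\alpha}$ on the redundancy becomes $n^{(1-\alpha)/2}/\sqrt{\log n}$. The same proof also recovers the theorem of \cite{Margot21} for Donsker classes, without their assumption on $\Q(\cc_n^c)$; see Remark~\ref{rem:contain}.

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We work on an event $\Omega_0$ of probability one that does not depend on the collections. On $\Omega_0$, the conclusions of Propositions~\ref{prop:dev} and~\ref{prop:nec} below (the latter for every rational $c$) hold for all large $n$. The strong law of large numbers also holds there for the countably many fixed functions that appear below, truncation levels $b$ being integers. We prove the implications of the theorem at each point of $\Omega_0$ and along any infinite set of indices $n$. This gives the strong version.

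The weak version follows. Suppose that a quantity claimed to vanish exceeds $\varepsilon$ with probability at least $2\eta$ along a subsequence. Extract a further subsequence along which the assumed limits hold a.s. Under (R), choose $M$ with $\Pr(\sum_\rr\Q_n(\rr)>M)\le\eta$ for all $n$. With probability at least $\eta$, there are then infinitely many indices at which the quantity exceeds $\varepsilon$ and, under (R), $\sum_\rr\Q_n(\rr)\le M$. This contradicts the statement on $\Omega_0$.

\subsection{Uniform deviations and conditional variances}

Let $\U(K,N)$ be the class of unions of at most $N$ cells of $\P(\C)$, where $\C\subseteq\B$ ranges over the collections of at most $K$ rules. The next proposition is proved in the appendix.

\begin{proposition}\label{prop:dev}
With probability at least $1-2/n^2$, the following holds for all $1\le K,N\le n$, with $t=28\kappa_n(K,N)$. For every $U\in\U(K,N)$, every interval $J$ and every $W\in\{Y,Z,g^*(\X)\}$, the events $F=\{\X\in U,\,W\in J\}$ and $F=\{\X\notin U\}$ satisfy
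\[
|\Q_n(F)-\Q(F)|\le\sqrt{t\,\big(\Q_n(F)\vee\Q(F)\big)} .
\]
\end{proposition}

We use three consequences. First,
\begin{equation}\label{eq:dev}
|\Q_n(F)-\Q(F)|\le\sqrt t,\qquad \Q(F)\le2\Q_n(F)+t .
\end{equation}
Second, let $\psi$ be either $T_bW$, or a function bounded by $b$ and constant on each of the cells forming $U$. Integrating over the level sets $U\cap\{\psi>s\}$ and $U\cap\{\psi<-s\}$, for $0<s<b$, gives
\begin{equation}\label{eq:layer}
\big|\Q_n[\psi\ind U]-\Q[\psi\ind U]\big|\le2b\sqrt{t\,\big(\Q_n(U)\vee\Q(U)\big)} .
\end{equation}
Third, each rule belongs to $\U(1,1)$. Put $\tau_n:=28\kappa_n(1,1)\le84v\log(2n+1)/n$. If $\Q_n(\rr)>\tau_n$, then
\begin{equation}\label{eq:cond}
0<\Q(\rr)\le3\Q_n(\rr),\qquad
\sup_J\big|\Q_n(Y\in J\mid\rr)-\Q(Y\in J\mid\rr)\big|\le4\sqrt{\frac{\tau_n}{\Q_n(\rr)}} .
\end{equation}
Indeed, with $F=\{\X\in\rr,Y\in J\}$, the difference is at most
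$\big(|\Q_n(F)-\Q(F)|+|\Q_n(\rr)-\Q(\rr)|\big)/\Q_n(\rr)$.

Only a lower bound on the empirical variances is needed, which is why two moments suffice.

\begin{lemma}\label{lem:var}
Assume \eqref{N} and let $a_n>0$ satisfy $\tau_n/a_n\to0$. On $\Omega_0$, uniformly over $\rr\in\B$ with $\Q_n(\rr)>a_n$,
\[
\V_n(Y\mid\rr)\ge\sigma^2(\rr)+\Q\big[1\wedge(g^*-\bar Y_\rr)^2\mid\rr\big]-o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{N} there is $S\ge1$ with $\E[Z^2\mid\X]\le S^2$, and so $\Pr(|Z|\le2S\mid\X)\ge3/4$. Fix $\eta>0$. We claim that for $B\ge8S$ large enough, a.s. and for all $s\in\R$,
\begin{equation}\label{eq:trunc}
\E[(Z+s)^2\wedge B^2\mid\X]\ge\E[Z^2\mid\X]+1\wedge s^2-\eta .
\end{equation}
If $|s|\ge4S$, the left side is at least $\frac34(2S)^2\ge S^2+1$. If $|s|<4S$, then $\E[(Z+s)^2\mid\X]=\E[Z^2\mid\X]+s^2$, and the truncation removes at most $4\E[Z^2\ind{|Z|>B/2}\mid\X]$. This is at most $\eta$ for large $B$.

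The sublevel sets of $\phi(y)=(y-\bar Y_\rr)^2\wedge B^2$ are intervals. Hence \eqref{eq:cond} gives
\[
\V_n(Y\mid\rr)\ge\Q_n[\phi(Y)\mid\rr]\ge\Q[\phi(Y)\mid\rr]-4B^2\sqrt{\tau_n/a_n}.
\]
It remains to apply \eqref{eq:trunc} with $s=g^*(\X)-\bar Y_\rr$.
\end{proof}

\subsection{Approximation error}

In this subsection and the next we assume $N_n/n\to0$. Then $t_n:=28\kappa_n\to0$ by \eqref{A1}. Since $\Q_n(\Oc_n^c)=\Q_n(\cc_n^c)$, \eqref{A2} and \eqref{eq:dev} give
\begin{equation}\label{eq:occ}
\Q_n(\Oc_n^c)\to0,\qquad\Q(\Oc_n^c)\to0 .
\end{equation}

We first set aside the small rules. Let $a_n=\sqrt{\tau_n/K_n}$, so that $\tau_n/a_n=K_na_n=\sqrt{K_n\tau_n}\to0$. Let $\C_n'=\{\rr\in\C_n:\Q_n(\rr)>a_n\}$, with union $\cc_n'$. By \eqref{eq:dev}, the other rules have total $\Q$-mass at most $K_n(2a_n+\tau_n)\to0$. Therefore $\Q(\cc_n')\to1$.

\begin{lemma}\label{lem:pure}
For all $b>0$ and $\varepsilon\in(0,1)$,
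\[
\pi_n:=\max_{\rr\in\C_n'}\Q\big(|g^*|\le b,\ |g^*-\bar Y_\rr|>\varepsilon\mid\rr\big)\to0 .
\]
\end{lemma}

\begin{proof}
Let $S$ be as above and fix $M\ge2(b+2S)$. If $|\bar Y_\rr|\le M$, Lemma~\ref{lem:var} and Markov's inequality bound the probability by $\varepsilon^{-2}\big(\delta_n(1+M^2)+o(1)\big)$. If $|\bar Y_\rr|>M$, then \eqref{eq:cond} and Chebyshev's inequality give
\begin{align*}
\tfrac34\Q(|g^*|\le b\mid\rr)&\le\Q(|Y|\le b+2S\mid\rr)\le\Q_n\big(|Y-\bar Y_\rr|\ge|\bar Y_\rr|/2\mid\rr\big)+o(1)\\
&\le4\V_n(Y\mid\rr)/\bar Y_\rr^2+o(1)\le4S^2/M^2+8\delta_n+o(1).
\end{align*}
Both bounds are uniform in $\rr$. Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

So $g^*$ is nearly constant on each rule, outside a small fraction of that rule. When the rules overlap heavily, these exceptional parts could still fill much of the space. The next lemma excludes this for hyperrectangles with a long side.

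It relies on two results of \cite{JMZ35}, where $|\cdot|$ is Lebesgue measure and $R$ ranges over the hyperrectangles of positive volume in $(0,1)^k$ that contain $\x$.
\begin{itemize}
\item Almost every point $\x$ of a measurable set $E$ is a strong density point: $|E\cap R|/|R|\to1$ as the diameter of $R$ tends to $0$.
\item If $\varphi\ge0$ is integrable and $\int\varphi(\log^+\varphi)^{k-1}<\infty$, then the strong maximal function $\mathcal M\varphi(\x)=\sup_R|R|^{-1}\int_R\varphi$ is finite almost everywhere.
\end{itemize}

\begin{lemma}\label{lem:long}
Let $\X$ have a Lebesgue density $f$ on $(0,1)^d$, with $\int f(\log^+f)^{d-2}<\infty$ if $d\ge3$. Let $E$ be a Borel set and $\lambda>0$. For $\Q$-almost every $\x\in E$,
\[
\inf_\rr\Q(E\mid\rr)>0,
\]
where $\rr\subseteq(0,1)^d$ ranges over the hyperrectangles of positive mass that contain $\x$ and have a side of length at least $\lambda$.
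\end{lemma}

\begin{proof}
$\Q$-almost every $\x\in E$ is a strong density point of $E_p=E\cap\{f\ge1/p\}$ for some integer $p$. There is then $s=s(\x)\in(0,1)$ such that, for every $\rr$ as in the statement, $E_p$ fills at least half of the hyperrectangle $\x+s(\rr-\x)\subseteq\rr$. Hence
\[
\Q(E\cap\rr)\ge s^d|\rr|/(2p).
\]
It remains to bound $\Q(\rr)/|\rr|$. For $d=1$ it is at most $1/\lambda$. For $d\ge2$, suppose that the $i$th side of $\rr$ has length at least $\lambda$. Let the subscript $-i$ denote the deletion of coordinate $i$, and let $f_{-i}$ be the corresponding marginal density. Then
\[
\Q(\rr)\le\int_{\rr_{-i}}f_{-i}\le|\rr_{-i}|\,\mathcal Mf_{-i}(\x_{-i})\le\frac{|\rr|}{\lambda}\max_{j\le d}\mathcal Mf_{-j}(\x_{-j}).
\]
By Jensen's inequality, each $f_{-j}$ satisfies the same integrability condition as $f$. This is the condition required in dimension $k=d-1$, so the maximum is finite almost everywhere.
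\end{proof}

\begin{proposition}\label{prop:approx}
Assume {\rm(D)} or {\rm(R)}. For each $\varepsilon\in(0,1)$ there are functions $h_n$, constant on the cells of $\P(\C_n)$ and null outside $\cc_n$, such that
\[
\limsup_n\Q(|h_n-g^*|>2\varepsilon)\le2\varepsilon .
\]
\end{proposition}

\begin{proof}
Choose $b$ with $\Q(|g^*|>b)\le\varepsilon$. We order $\C_n'$ and attach a value $y_\rr$ to each of its rules. We let $h_n(\x)$ be the value of the first rule containing $\x$, and $0$ outside $\cc_n'$. Such a function is constant on the cells.

Under (R), take $y_\rr=\bar Y_\rr$. By \eqref{eq:cond},
\[
\Q(|h_n-g^*|>\varepsilon)\le1-\Q(\cc_n')+\varepsilon+3\pi_n\sum_{\rr\in\C_n}\Q_n(\rr),
\]
and the right side tends to $\varepsilon$.

Under (D), take $\nu$ to be the law of $\X$ if $d=1$. Let $q:(0,1)^d\to\R^d$ apply the quantile function of $\nu_j$ to coordinate $j$. It maps the measure with Lebesgue density $f\circ q$ to the law of $\X$, and inverse images of hyperrectangles are hyperrectangles. To choose the values $y_\rr$, we may replace $g^*$ by $g^*\circ q$ and each rule by its inverse image. This leaves $\pi_n$ unchanged and puts us in the setting of Lemma~\ref{lem:long}.

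Choose a uniformly continuous $u$ with $\Q(|u-g^*|>\varepsilon)\le\varepsilon$. Choose $\lambda>0$ such that $u$ varies by at most $\varepsilon$ on any hyperrectangle with all sides shorter than $\lambda$. Call such rules short and the others long. For a short rule, let $y_\rr$ be the value of $u$ at one of its points. Then $|y_\rr-g^*|\le2\varepsilon$ on $\rr\cap\{|u-g^*|\le\varepsilon\}$. For a long rule, let $y_\rr=\bar Y_\rr$.

Split $[-b,b]$ into finitely many intervals $J$ of length at most $\varepsilon$, and put $E_J=\{g^*\in J\}$. Suppose that $\x\in E_J$ lies in a long rule $\rr\in\C_n'$ with $|y_\rr-g^*(\x)|>2\varepsilon$. Then $|g^*-\bar Y_\rr|>\varepsilon$ on all of $E_J$, so $\Q(E_J\mid\rr)\le\pi_n$. By Lemmas~\ref{lem:pure} and~\ref{lem:long}, for $\Q$-almost every $\x$ this happens for only finitely many $n$. By dominated convergence, the mass of the points where it happens tends to $0$. Thus the upper limit in the statement is at most $\Q(|g^*|>b)+\Q(|u-g^*|>\varepsilon)\le2\varepsilon$.
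\end{proof}

\subsection{Estimation error}

\emph{Comparison of $\Q$ and $\Q_n$.} For any functions $h_n$ constant on the cells of $\P(\C_n)$ and any $\varepsilon>0$,
\begin{equation}\label{eq:transfer}
\limsup_n\Q_n(|h_n-g^*|>2\varepsilon)\le\limsup_n\Q(|h_n-g^*|>\varepsilon),
\end{equation}
and the same holds with $\Q$ and $\Q_n$ exchanged. To see this, split $[-b,b]$ into finitely many intervals $J$ of length at most $\varepsilon$, with midpoints $y_J$. The set $U_J=\Oc_n\cap\{|h_n-y_J|>3\varepsilon/2\}$ belongs to $\U(K_n,N_n)$. Within $\Oc_n\cap\{g^*\in J\}$,
\[
\{|h_n-g^*|>2\varepsilon\}\subseteq U_J\subseteq\{|h_n-g^*|>\varepsilon\}.
\]
Apply \eqref{eq:dev} to $U_J\cap\{g^*\in J\}$, sum over $J$, use \eqref{eq:occ}, and let $b\to\infty$.

\medskip
\emph{Convergence on the sample.} Let $\|\cdot\|_n$ be the norm of $L^2(\Q_n)$. Let $\Pi$ be the orthogonal projection onto the functions that are constant on the cells and null outside $\cc_n$. Since $g_n=\Pi Y$,
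\[
\|g_n-g^*\|_n\le\|g^*-\Pi g^*\|_n+\|\Pi Z\|_n .
\]
For $h_n$ as in Proposition~\ref{prop:approx}, the first term is at most $\|g^*-T_bh_n\|_n$. By \eqref{eq:transfer}, its upper limit is at most
\[
\Q[(g^*-T_bg^*)^2]^{1/2}+(16\varepsilon^2+8b^2\varepsilon)^{1/2}.
\]
Letting $\varepsilon\to0$ and then $b\to\infty$ shows that the first term vanishes.

For the second term, put $\zeta=\Pi T_bZ$ and $e_b=\E[Z^2\ind{|Z|>b}]$. Let $U_+$ and $U_-$ be the unions of the occupied cells where $\zeta>0$ and where $\zeta<0$. Since $\E[Z\mid\X]=0$, we have $|\Q[T_bZ\,\ind{U_\pm}]|\le\E|Z-T_bZ|\le e_b/b$. By \eqref{eq:layer},
\[
\|\zeta\|_n^2\le b\,\Q_n[|\zeta|]=b\big(\Q_n[T_bZ\,\ind{U_+}]-\Q_n[T_bZ\,\ind{U_-}]\big)\le2e_b+4b^2\sqrt{t_n}.
\]
Also $\|\Pi(Z-T_bZ)\|_n^2\le\|Z-T_bZ\|_n^2\le e_b+o(1)$. As $e_b\to0$, we obtain
\begin{equation}\label{eq:emp}
\|g_n-g^*\|_n\to0 .
\end{equation}

\medskip
\emph{Convergence under $\Q$.} By \eqref{eq:emp} and the exchanged form of \eqref{eq:transfer}, $g_n\to g^*$ in measure. For bounded $Y$ this gives $\ell(g^*,g_n)\to0$. In general it gives $\Q[(T_bg_n-T_bg^*)^2]\to0$ for each $b$, and it remains to control the tails.

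For large $n$ we have $L_n\ge b$. The sets $\{|g_n|>b,\ g_n^2>s\}$ are unions of occupied cells, so \eqref{eq:dev} yields
\begin{align*}
\Q[(T_{L_n}g_n-T_bg_n)^2]&\le\int_0^{L_n^2}\Q(|g_n|>b,\ g_n^2>s)\,ds\\
&\le2\Q_n[g_n^2\ind{|g_n|>b}]+L_n^2t_n .
\end{align*}
Here $L_n^2t_n=28\sqrt{\kappa_n}\to0$, and $g_n^2\ind{|g_n|>b}\le4(g_n-g^*)^2+4(g^*)^2\ind{|g^*|>b/2}$. By \eqref{eq:emp}, the upper limit is at most $8\Q[(g^*)^2\ind{|g^*|>b/2}]$. Letting $b\to\infty$ proves (i).

\subsection{Necessity of the condition on the cells}

\begin{proposition}\label{prop:nec}
Let $\V(Y\mid\X)>0$ a.s. and $c\in(0,1)$. There is $\eta>0$ such that, almost surely for all large $n$, every $\C_n\subseteq\B$ with $K_n\le\eta n/\log n$ and $N_n\ge cn$ satisfies $\Q(G)\ge\eta$, where
\[
G:=\Oc_n^c\cup\{|g_n-g^*|>\eta\}.
\]
\end{proposition}

\begin{proof}
The conditional law of $Y$ is a.s. not a point mass. Hence there are $u>0$ and $\theta\in(0,1)$ such that the set
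\[
H=\Big\{\x:\ \sup_y\Pr(|Y-y|\le u\mid\X=\x)\le1-\theta\Big\}
\]
satisfies $\Q(H^c)\le c/16$. Put $k=\lceil4/c\rceil$ and $\eta=\min\{u/k,\ \theta c/(512v)\}$.

Let $F_n$ be the event that some collection has $K_n\le\eta n/\log n$, $N_n\ge cn$ and $\Q(G)<\eta$. Draw $n$ further independent copies of $\X$, called test points. Define $F_n'$ like $F_n$, but with the last condition replaced by the condition that $G$ contains at most $2\eta n$ test points. Markov's inequality, given the sample, shows that $\Pr(F_n)\le2\Pr(F_n')$.

We generate the data by drawing $2n$ points, choosing a uniformly random half of them as the sample, and then drawing the responses. Points are counted with multiplicity. By Hoeffding's inequality, at most $cn/4$ of the points lie outside $H$, except with probability $e^{-c^2n/64}$. Condition on such a set of $2n$ points. By Sauer's lemma, the collections under consideration have at most $(2n+1)^{v\eta n/\log n}\le e^{2v\eta n}$ distinct traces on it, for $n\ge3$.

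Fix one trace. It can contribute to $F_n'$ only if it has at least $cn$ non-empty cells. At most $2n/k\le cn/2$ of them contain more than $k$ points, and at most $cn/4$ contain a point outside $H$. So there are $M\ge cn/4$ cells with at most $k$ points, all in $H$. Mark one point in each. By Hoeffding's inequality for sampling without replacement, at least $M/4$ marked points are test points, except with probability $e^{-M/8}$.

Condition also on the split, and consider a marked test point $\x$. If its cell contains no sample point, then $\x\in G$. Otherwise, $|g_n(\x)-g^*(\x)|\le\eta$ forces one response of the cell to lie within $k\eta\le u$ of a value determined by the others. In both cases $\x\in G$ with probability at least $\theta$, independently for different cells. By Chernoff's bound, $G$ contains at least $\theta M/8>2\eta n$ test points, except with probability $e^{-\theta M/32}$. Altogether,
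\[
\Pr(F_n')\le e^{-c^2n/64}+2e^{2v\eta n-\theta cn/128}\le e^{-c^2n/64}+2e^{-\theta cn/256},
\]
and the Borel--Cantelli lemma applies.
\end{proof}

Under the assumptions of (ii), $\Q(G)\to0$ for every $\eta>0$. By \eqref{A1} and Proposition~\ref{prop:nec}, $N_n<cn$ eventually, for every rational $c\in(0,1)$. This proves (ii).

Finally, $\Q(\Oc_n^c)\le\Q(|g^*|\le\varepsilon)+\Q(|g_n-g^*|>\varepsilon)$ for all $\varepsilon>0$. If $g^*(\X)\ne0$ a.s., convergence in measure therefore implies $\Q(\Oc_n)\to1$. This completes the proof of Theorem~\ref{th:main}.

\section{Illustrations}\label{sec:illus}

In this section the rules are hyperrectangles, \eqref{N} holds and $\V(Y\mid\X)=\sigma^2$. Since $K$ hyperrectangles cut each axis into at most $2K+1$ intervals,
\begin{equation}\label{eq:cells}
N_n\le(2K_n+1)^d .
\end{equation}

\subsection{The Covering Algorithm}

The Covering Algorithm of \cite{Margot21} scans rules that satisfy \eqref{eq:signif} and $\Q_n(\rr)>n^{-\alpha}$. It accepts a rule only if a fraction at least $1-\gamma$ of its observations is not yet covered, where $\gamma\in(0,1)$. Their Remark 4 verifies the redundancy condition for $\alpha<1/4$ and $\beta_n,\varepsilon_n=o_\Pr(n^{-\alpha/2})$, while their experiments use $\alpha=0.49$. Neither restriction is needed.

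\begin{corollary}
Let $\alpha\in[0,1)$, $\beta_n,\varepsilon_n\to0$ and $(\sigma_n^2-\sigma^2)_+\to0$. If the output of the Covering Algorithm satisfies \eqref{A2}, then the conclusions of Theorem~\ref{th:main} hold, for every design and every rule generator. The condition $N_n/n\to0$ is automatic when $\alpha<1/d$.
\end{corollary}

\begin{proof}
The newly covered parts are disjoint, so $\sum_\rr\Q_n(\rr)\le1/(1-\gamma)$ and $K_n\le n^\alpha/(1-\gamma)$. This gives (R) and \eqref{A1}. Conclude with Remark~\ref{rem:signif} and \eqref{eq:cells}.
\end{proof}

\subsection{A deterministic algorithm with unknown variance}

As overlap is harmless under (D), the usual greedy method for set cover can be used. Fix $\alpha\in(0,1)$, let $n\ge2$ and put $k_n=\lceil n^{1/(2d)}\rceil$.
\begin{enumerate}
\item The candidates are the bounding boxes $\rr$ of subsets of the sample such that $\Q_n(\rr)>n^{-\alpha}$. Let $\sigma_n^2$ be the smallest of their empirical variances. This is the type of estimator that \cite{Margot21} use, without guarantee, on real data.
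\item For each tolerance $s\in\{1,1/2,\dots,1/n\}$, keep the candidates with $\V_n(Y\mid\rr)\le\sigma_n^2+s$. Repeatedly select one that covers the most uncovered observations, for at most $k_n$ steps. Stop with success if, after some step, the uncovered fraction is at most $s$.
\item Return the collection $\C_n$ found for the smallest successful tolerance $s_n$.
\end{enumerate}
The tolerance $s=1$ always succeeds. There are at most $n^{2d}$ candidates, so the running time is polynomial for fixed $d$.

\begin{corollary}
Under {\rm(D)}, almost surely, $\sigma_n^2\to\sigma^2$ and $\ell(g^*,T_{L_n}g_n)\to0$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:var} gives $\liminf\sigma_n^2\ge\sigma^2$. Fix $s=1/j$. The conditional expectations of $g^*$ on dyadic grids converge in $L^2$. By Markov's inequality, there are therefore finitely many disjoint dyadic cubes, say $p$, of positive mass and of total mass above $1-s/2$, each with $\V(g^*\mid\rr)<s/2$.

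For large $n$, each of these cubes contains the same observations as some candidate and has empirical variance below $\sigma^2+s/2$. As $j$ is arbitrary, $\sigma_n^2\to\sigma^2$. So these $p$ candidates are eventually kept at tolerance $s$, and they miss at most a fraction $s/2$ of the sample.

If the uncovered fraction is $z>s/2$, one of them covers a further fraction at least $(z-s/2)/p$. The greedy selection thus succeeds within $\lceil p\log(2/s)\rceil$ steps. Hence $s_n\to0$, which gives \eqref{A2} and \eqref{A3}. Finally $K_n\le k_n$ gives \eqref{A1} and, by \eqref{eq:cells}, $N_n=O(\sqrt n)$. Theorem~\ref{th:main} applies.
\end{proof}

If step 2 is replaced by an exhaustive search over families of at most $k_n$ disjoint candidates, then (R) holds. The same proof then gives strong consistency for every design.

\section{Conclusion and perspectives}

Under (D) or (R), and apart from degenerate cases, the consistency of an admissible covering estimator is decided by the number of occupied cells. For hyperrectangles, redundancy can matter only for designs outside (D), and it does matter for some of them.

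Three questions remain open. Condition (D) is optimal among integrability conditions, but we do not describe all the designs for which overlap is harmless. The logarithm in \eqref{A1} is necessary for general VC classes, and we do not know the exact threshold for hyperrectangles. Finally, we have not determined whether Theorem~\ref{th:rate} gives the best possible rates over smoothness classes.

\section*{Appendix}

\subsection*{Proof of Proposition~\ref{prop:dev}}

We use the relative deviation inequalities of Vapnik and Chervonenkis \citep[Theorem 5.1]{Boucheron05}. If a class of events has at most $\mathcal S$ traces on any $2n$ points, then
\[
\Pr\Big(\exists F:\ |\Q_n(F)-\Q(F)|>\sqrt{t\,(\Q_n(F)\vee\Q(F))}\Big)\le8\mathcal Se^{-nt/4}.
\]
Fix $K$ and $N$, and write $\kappa=\kappa_n(K,N)$. The trace of $U\in\U(K,N)$ on $2n$ points is determined by the traces of $K$ rules (repetitions allowed) and by at most $N$ points representing its cells. By Sauer's lemma, there are at most $(2n+1)^{vK}(2en/N)^N=e^{n\kappa}$ such traces. Intervals have at most $(2n+1)^2$ traces.

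There are four families of events and $n^2$ pairs $(K,N)$, and always $n\kappa\ge\log(2n+1)$. With $t=28\kappa$, the probability of failure is at most $32n^2(2n+1)^{2-6}\le2/n^2$. \qed

\subsection*{Proof of Theorem~\ref{th:sharp}}

For (a) and (b) we construct fixed finite collections $\C^{(j)}$, $j\ge1$, of hyperrectangles of positive mass, with three properties:
\begin{itemize}
\item they cover $\X$ almost surely;
\item each rule has $\V(g^*\mid\rr)\le2/j$;
\item every $h$ constant on the cells has $\ell(g^*,h)\ge1/4$.
\end{itemize}
By \eqref{eq:vardec} and the law of large numbers, $\C_n=\C^{(j_n)}$ then has all the required properties, provided $j_n\to\infty$ slowly enough.

\medskip
(a) It suffices to treat $d=2$, as further coordinates can be ignored. Let $T$ be uniform on $[0,1]$. Let $\X$ equal $0$, $(T,1-T)$ or $-(T,1-T)$ with probabilities $1/2$, $1/4$ and $1/4$, and let $g^*$ equal $2$, $3$ and $1$ respectively. Take
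\[
\rr_i=\Big[-\frac ij,\frac ij\Big]\times\Big[-\frac{j-i+1}j,\frac{j-i+1}j\Big],\qquad1\le i\le j .
\]
The rule $\rr_i$ contains the atom and the points with $T\in[(i-1)/j,i/j]$. Hence $\V(g^*\mid\rr_i)\le\Q[(g^*-2)^2\mid\rr_i]\le1/j$. The rules are symmetric, so $h$ is even. The law of $\X$ is symmetric and $g^*-2$ is odd, so $\ell(g^*,h)\ge\Q[(g^*-2)^2]=1/2$.

\medskip
(b) Let $k=d-1\ge2$. For an integer $m\ge1$, consider the boxes $R_a=\prod_{i\le k}[0,2^{-a_i})$, where the $a_i$ are non-negative integers with sum $m$. Let $H$ be their union. The sets $\prod_i[2^{-a_i-1},2^{-a_i})$ are disjoint, so $|H|\ge c_km^{k-1}2^{-m}$ with $c_k>0$. The \emph{core} $[0,2^{-m})^k$ fills a fraction $1/s$ of every $R_a$, where $s=2^{m(k-1)}$.

The set $[0,1)^k\setminus H$ is a finite union of dyadic cubes. Place a scaled copy of $H$ in each of them, and iterate. After finitely many steps, disjoint copies of $H$ fill at least half of $[0,1)^k$. The union $G$ of their cores satisfies $|G|\le1/(c_ksm^{d-2})$. The function $js\ind G$ has mean at least $j$ on every copy $R$ of a box $R_a$.

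For fixed $j$, $\log(js)$ is of order $m$. By the assumption on $\Phi$ we can choose $m=m_j$, with corresponding $s_j$ and $G_j$, such that
\[
\big(js_j+\Phi(js_j)\big)\,|G_j|\le2^{-j}.
\]
Let $\psi=1\vee\sup_jjs_j\ind{G_j}$. Almost every point lies in finitely many $G_j$, so $I:=\int\psi\in[1,2]$ and $\int\Phi(\psi)\le\Phi(1)+1$. For $\x=(\x',x_d)$, define
\[
\big(f(\x),g^*(\x)\big)=\begin{cases}(1,\,1)&\text{if }x_d\in[0,1/4],\\(1,\,3)&\text{if }x_d\in(1/4,1/2],\\(\psi(\x')/I,\,2)&\text{if }x_d\in(1/2,1].\end{cases}
\]
Then $f$ is a density and $f\le\psi$, so $\int\Phi(f)<\infty$.

Let $\C^{(j)}$ contain the cylinders $R\times[0,1]$ over the boxes $R$ of stage $j$. Each satisfies
\[
\Q\big[(g^*-2)^2\mid R\times[0,1]\big]=\frac{|R|}{|R|+\int_R\psi/I}\le\frac2j .
\]
The rest of $[0,1)^k$ is a finite union of disjoint dyadic cubes. We add their products with the three intervals above, on which $g^*$ is constant. Over the union of the boxes $R$, the function $h$ does not depend on $x_d$. Since $\frac14\big((h-1)^2+(h-3)^2\big)\ge\frac12$ and this union has volume at least $\frac12$, we get $\ell(g^*,h)\ge1/4$.

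\medskip
(c) Let $\X$ be uniform on $[0,1]^2$, and let $\B$ be the VC class of intersections of four half-planes, open or closed. Put $m=\lceil2n/\log n\rceil$, $w=1/(2m)$, $p=(1-w)^n=n^{-1/4+o(1)}$ and $k=\lceil1/p\rceil$. Consider the strips
\[
\Big\{\x\in[0,1]^2:\ jw\le x_2-\frac{i}{2k}x_1<(j+1)w\Big\},\qquad0\le i<k,\quad0\le j<m .
\]
Each has area $w$. Let $\C_n$ consist of the square and of the strips that contain no observation. Then $N_n=1$, $\sum_\rr\Q_n(\rr)=1$, $\Q_n(\cc_n^c)=0$, $\delta_n=0$ and $\E[K_n]=1+kmp=O(n/\log n)$.

Let $M(\x)$ count the empty strips containing $\x$, so that $\E\int M=kp/2\to1/2$. Two strips of different slopes meet in an area of at most $2kw^2$, and $nkw^2\to0$. They are thus both empty with probability at most $(1+o(1))p^2$. A point lies in at most one strip of each slope, whence $\E\int M^2\le3/2+o(1)$. By the Cauchy--Schwarz inequality, the expected area of $\{M>0\}$ is at least $1/6-o(1)$. On this set $g_n=0$ and $g^*=2$. \qed

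\subsection*{Proof of Theorem~\ref{th:rate}}

We work on the event of Proposition~\ref{prop:dev}, with $t=28\kappa_n$. Let $\bar g=\Q[Y\mid A]$ on each cell $A$ with $\Q(A)>0$, and $\bar g=0$ elsewhere. Then
\begin{equation}\label{eq:pyth}
\ell(g^*,g_n)=\Q[(g_n-\bar g)^2\ind{\Oc_n}]+\Q[(\bar g-g^*)^2\ind{\Oc_n}]+\Q[(g^*)^2\ind{\Oc_n^c}].
\end{equation}
By \eqref{eq:dev}, the third term is at most $L^2(2\Q_n(\cc_n^c)+t)$.

For the first term, let $0<s\le2L$, $U=\Oc_n\cap\{g_n-\bar g>s\}$ and $p=\Q_n(U)$. We have $\Q[(Y-\bar g)\ind U]=0$ and $\Q_n[(Y-\bar g)\ind U]\ge sp$. Applying \eqref{eq:layer} to $Y$ and to $\bar g$ gives
\[
sp\le4L\sqrt{t(2p+t)}.
\]
Whether or not $p\ge t$, it follows that $p\le48L^2t/s^2$, and so $\Q(U)\le100L^2t/s^2$. The other sign is treated in the same way. The first term is therefore at most
\[
\int_0^{2L}2s\Big(1\wedge\frac{200L^2t}{s^2}\Big)ds\le200L^2t\Big(1+\log^+\frac1{50t}\Big).
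\]

For the second term, every cell lies in rules of total weight at least $1$, and every rule is a union of cells. Omitting null sets, we get
\begin{equation}\label{eq:weights}
\Q[(\bar g-g^*)^2\ind{\Oc_n}]\le\sum_\rr w_\rr\sum_{A\subseteq\rr}\Q(A)\V(g^*\mid A)\le\sum_\rr w_\rr\Q(\rr)\V(g^*\mid\rr).
\end{equation}
A rule with $\Q_n(\rr)\le\tau_n$ has $\Q(\rr)\le3\tau_n$. Such rules contribute at most $3L^2K_n\tau_n\le9L^2t$. For the other rules, \eqref{eq:vardec} and \eqref{eq:cond} give $\Q(\rr)\le3\Q_n(\rr)$ and
\[
\V(g^*\mid\rr)\le\big(\V_n(Y\mid\rr)-\sigma^2(\rr)\big)_++20L^2\sqrt{\tau_n/\Q_n(\rr)} .
\]
Summing these bounds proves the theorem. \qed

\begin{remark}\label{rem:contain}
Suppose that the hypotheses of \cite{Margot21} recalled in Section~\ref{sec:earlier} hold, except the one on $\Q(\cc_n^c)$, for a Donsker class that need not be VC. By assumption 5, the unions of cells lie in a fixed class with $e^{o(n)}$ traces on $n$ points, hence also on $2n$ points. The inequality of Proposition~\ref{prop:dev} holds for that class with some $t\to0$, with probability tending to one. The first and third terms of \eqref{eq:pyth} then vanish as above.

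In \eqref{eq:weights}, give each significant rule the weight $1/m$, where $m$ is the smallest positive number of significant rules containing a point. The sum of $w_\rr\Q(\rr)$ over these rules is at most the ratio in assumption 4. By \eqref{eq:signif} and their Corollary 3.1, these rules satisfy $\V(g^*\mid\rr)\le4L^2\beta_n^2+O_\Pr(n^{\alpha-1/2})$ uniformly. Their contribution is thus $o_\Pr(1)$. The insignificant rules are treated in the same way with $\varepsilon_n^2$, and $\ell(g^*,g_n)=o_\Pr(1)$ follows.
\end{remark}

\end{document}
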